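# Resonance of basis-conjugating automorphism groups beyond degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen computed the first resonance variety of the basis-conjugating automorphism group $P\Sigma_n$ and identified it with the complement of the BNS invariant. We compute the second resonance variety, the second characteristic variety and the second BNSR invariant of $P\Sigma_n$, and of its outer version, for all $n$. Resonance is again the complement of the BNSR invariant. It has components of a new kind, and the characteristic variety has positive-dimensional translated components. We also give a combinatorial formula for the jump loci in every degree and depth, which shows that all resonance varieties of these groups are unions of rational linear subspaces.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero, let $G$ be a group with a finite classifying space, and put $A=H^*(G;\Bbbk)$. Multiplication by $a\in A^1$ makes $A$ a cochain complex $(A,a)$. The resonance and characteristic varieties are
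$$R^m_d(G,\Bbbk)=\{a:\dim H^m(A,a)\ge d\},\qquad V^m_d(G)=\{\rho\colon G\to\mathbb C^*:\dim H^m(G;\mathbb C_\rho)\ge d\}.$$
We omit $d$ when $d=1$. We regard the Bieri–Neumann–Strebel–Renz (BNSR) invariants $\Sigma^m(G)\subseteq\Sigma^m(G;\mathbb Z)$ as conical subsets of $H^1(G;\mathbb R)\setminus\{0\}$.

Let $P\Sigma_n$ be the group of automorphisms of $F_n$ sending each basis element to a conjugate of itself. Put $P\Sigma O_n=P\Sigma_n/\mathrm{Inn}(F_n)$.

### Previous results

Cohen [C] determined $R^1(P\Sigma_n,\Bbbk)$. He observed that its real points form the complement of $\Sigma^1(P\Sigma_n)$, which Orlandi-Korner [OK] had computed. Cohen and Schenck [CS] obtained the scheme structure of $R^1$ and the asymptotic Chen ranks. The group $P\Sigma_n$ is 1-formal [BP], so linearity and the tangent cone formula hold in degree one [DPS].

In higher degrees, Zaremsky [Z] proved that positive characters lie in $\Sigma^{n-2}(P\Sigma_n)\setminus\Sigma^{n-1}(P\Sigma_n)$. Ershov and Zaremsky [EZ] proved that $\Sigma^m(P\Sigma_n)$ is dense for $m\le n-2$ and empty otherwise, with an analogue for $P\Sigma O_n$. They also gave sufficient conditions for membership in $\Sigma^2$. The dense-or-empty dichotomy was extended to other groups in [AEM].

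To my knowledge, none of $R^2$, $V^2$, $\Sigma^2$ had been determined for $P\Sigma_n$ with $n\ge4$.

### Notation

We treat two cases together:

* $G=P\Sigma O_n$, with $N=C=\{1,\dots,n\}$;
* $G=P\Sigma_n$, with $N=\{0,1,\dots,n\}$ and $C=N\setminus\{0\}$.

Assume $|N|\ge4$. Let $\alpha_{pj}$ conjugate the $p$-th basis element by the $j$-th. In $P\Sigma_n$ put $\alpha_{0j}=(\prod_{p\ne0,j}\alpha_{pj})^{-1}$.

Let $\Gamma$ be an abelian group, written additively. A character $a\colon G\to\Gamma$ is a family of *columns*
$$a_j\colon N\setminus\{j\}\to\Gamma,\qquad a_j(p)=a(\alpha_{pj}),$$
each with sum zero. We set $a_j=0$ for $j\notin C$. Write $X_j$ for the support of $a_j$, and $a_j(B)=\sum_{p\in B}a_j(p)$. Define two kinds of subgroups of $\operatorname{Hom}(G,\Gamma)$.

* For $S\subseteq N$, the subgroup $W_S$ consists of the $a$ with $a_j(p)=0$ unless $p,j\in S$.
* For disjoint $J,K\subseteq N$ with $|J|=|K|+1$, the subgroup $E_{J,K}$ consists of the $a$ with
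$$a_j=x_j(\mathbf 1_K-\mathbf 1_{J\setminus\{j\}})\quad(j\in J\cap C,\ x_j\in\Gamma)$$
and all other columns zero.

Cohen's theorem says that $R^1(P\Sigma_n,\Bbbk)=\bigcup_{|t|=3}W_t$. Put
$$\mathcal R(\Gamma)=\bigcup_{|S|=4}W_S\ \cup\bigcup_{\substack{|t|=|t'|=3\\ |t\cap t'|\le1}}(W_t+W_{t'})\ \cup\bigcup_{|J|=3,\ |K|=2}E_{J,K}.$$
For $|J|=3$ and $|K|=2$, let $\varepsilon_{J,K}\colon G\to\mathbb C^*$ send $\alpha_{pk}$ to $-1$ if $k\in K$ and $p\in J\cup K$, and to $1$ otherwise.

### New results

**Theorem A.** *Let $G$ be $P\Sigma_n$ with $n\ge3$, or $P\Sigma O_n$ with $n\ge4$. Then:*

1. $R^2(G,\Bbbk)=\mathcal R(\Bbbk)$.
2. $V^2(G)=\mathcal R(\mathbb C^*)\cup\bigcup\varepsilon_{J,K}E_{J,K}$, *where the union is over disjoint $J\subseteq N$, $K\subseteq C$ with $|J|=3$, $|K|=2$.*
3. $\Sigma^2(G)=\Sigma^2(G;\mathbb Z)=H^1(G;\mathbb R)\setminus R^2(G,\mathbb R)$.

None of the subspaces in $\mathcal R(\Bbbk)$ contains another, as one sees from the columns of a generic point. Thus $R^2(P\Sigma_n,\Bbbk)$ has the following irreducible components.

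| Type | Number and dimension |
|---|---|
| $W_S$ | $\binom n4$ of dimension 8; $\binom n3$ of dimension 6 |
| $W_t+W_{t'}$ | $15\binom n5+10\binom n6$ of dimension 6; $12\binom n4+10\binom n5$ of dimension 5; $3\binom n4$ of dimension 4 |
| $E_{J,K}$ | $4\binom n4+10\binom n5$ of dimension 3; $6\binom n4$ of dimension 2 |

The first two types come from forgetting basis elements. The third is of a new kind. In Cohen's notation, an example for $P\Sigma_4$ is
$$\operatorname{span}\{e_{4,1}-e_{2,1}-e_{3,1},\ e_{4,2}-e_{1,2}-e_{3,2},\ e_{4,3}-e_{1,3}-e_{2,3}\}.$$

**Theorem B.** *For the same groups and all $m,d$:*

1. *$R^m_d(G,\Bbbk)$ is a finite union of linear subspaces, each cut out by equations $a_j(B)=0$. These systems of equations do not depend on $\Bbbk$.*
2. *$V^m_d(G)$ is a finite union of torsion-translated subtori. The union of its components through $1$ is $\exp R^m_d(G,\mathbb C)$.*
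3. *If $|K|=m\ge1$ and $J\subseteq C$, then $E_{J,K}\subseteq R^m(G,\Bbbk)$.*

The underlying formula is Proposition 3.1. I do not obtain an explicit list of all components for $m\ge3$.

Theorem A(3) and the general theory of [BR, R] give the following.

**Corollary.** *A subgroup of $G$ containing $[G,G]$ is finitely presented if and only if it is of type $FP_2$, if and only if no nonzero element of $\mathcal R(\mathbb R)$ vanishes on it. Moreover $\Sigma^m(G)=\Sigma^m(G;\mathbb Z)$ for all $m$.*

Together with [OK, EZ], Theorem A determines every BNSR invariant of $P\Sigma_4$.

## 2. Presentation and retracts

Let $G(N,C)$ have generators $\alpha_{pj}$, for $j\in C$ and $p\in N\setminus\{j\}$, and the following relations.

* **(P1)** For fixed $j$, the $\alpha_{pj}$ commute and have product $1$.
* **(P2)** $[\alpha_{pk},\alpha_{ql}]=1$ whenever $p,k,q,l$ are distinct.

Then $G=G(N,C)$. Indeed, for $P\Sigma_n$, eliminating the $\alpha_{0k}$ turns $[\alpha_{0k},\alpha_{ql}]=1$ into $[\alpha_{qk}\alpha_{lk},\alpha_{ql}]=1$ and gives McCool's presentation [McC]. Killing the $\alpha_{0k}$ gives $P\Sigma O_n$.

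Killing column $0$ retracts $G(N,N)\cong P\Sigma O_{n+1}$ onto $P\Sigma_n$.

The $\alpha_{pj}$ with fixed $j$ generate a free abelian group $G_j$. Its elements $\alpha_{B,j}=\prod_{p\in B}\alpha_{pj}$ are called *atoms*. Replacing $B$ by its complement in $N\setminus\{j\}$ inverts the atom.

Atoms in distinct columns $i,j$ are *compatible* if, up to inversion, they are $\alpha_{B,i}$ and $\alpha_{B',j}$ with $B,B'$ disjoint subsets of $N\setminus\{i,j\}$. Compatible atoms commute. For example, $\alpha_{pq}$ and $\alpha_{\{p,q\},k}$ are compatible.

For $S\subseteq N$ with $|S|\ge3$, put $G(S)=G(S,C\cap S)$. Killing all generators with an index outside $S$ defines a map $G\to G(S)$. The characters pulled back along it form $W_S$. If $|t|=3$, then $G(t)$ is free of rank $|C\cap t|\ge2$.

**Lemma 2.1.** *The map $G\to G(S)$ has a section. So does $G\to G(t)\times G(t')$ if $|t|=|t'|=3$ and $|t\cap t'|\le1$.*

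*Proof.* Choose distinct $o,o'\in S$ and put $D=N\setminus S$. Send $\alpha_{oj}$ to $\alpha_{D\cup\{o\},j}$, send $\alpha_{o'o}$ to $\alpha_{D\cup\{o'\},o}$, and send the other generators of $G(S)$ to themselves. This respects (P1) and (P2).

For the second claim, write $t=\{o,p,q\}$ with $p,q\notin t'$. The elements $\alpha_{pq},\alpha_{qp},\alpha_{po}$ of $G$, omitting any whose column is not in $C$, map to a basis of $G(t)$ and trivially to $G(t')$. They commute with the corresponding elements for $t'$. ∎

## 3. A formula in all degrees

A *hypertree* on $N$ is a bipartite tree with one class of vertices labelled bijectively by $N$, in which every unlabelled vertex has valence at least two. Ordinary trees on $N$ give hypertrees by subdividing their edges. Write $T\le T'$ if $T$ arises from $T'$ by repeatedly folding together two edges at a labelled vertex. This defines a finite poset $P$ with a least element.

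The *branches* of $T$ at $j$ are the label sets of the components of $T\setminus\{j\}$. Branches at distinct vertices give compatible atoms. Let $G_T$ be the free abelian group generated by the $\alpha_{B,j}$, where $j\in C$ and $B$ is a branch at $j$. It increases with $T$.

We use two published results.

* The group $G(N,N)$ acts on a contractible complex with strict fundamental domain $|P|$. The stabilizer of the simplex $T_0<\dots<T_p$ is $G_{T_0}$ ([MM]; see also [JMM]).
* The ring $H^*(P\Sigma_n;\Bbbk)$ is generated in degree one [JMM]. The same follows for its retract $P\Sigma O_n$.

Put
$$\mathcal K^{p,q}=\bigoplus_{T_0<\dots<T_p}\Lambda^q\operatorname{Hom}(G_{T_0},\mathbb Q),$$
with the simplicial coboundary in $p$, using restriction for the zeroth face. For a character $a$ with any values, let
$$L_a=\{T\in P:a|_{G_T}\ne0\}.$$
This is an upper set. Hence the cochains that vanish whenever $T_0\in L_a$ form a subcomplex $\mathcal K_a^{\bullet,q}$.

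The next formula is an analogue of the one for toric complexes in [PS1].

**Proposition 3.1.** *Put $h^m(a)=\sum_q\dim H^{m-q}(\mathcal K_a^{\bullet,q})$. For $a\in A^1$ and $\rho\colon G\to\mathbb C^*$,*
$$\dim H^m(A,a)=h^m(a),\qquad \dim H^m(G;\mathbb C_\rho)=h^m(\rho).$$

*Proof.* For a contravariant functor $F$ from $P$ to cochain complexes, let $\operatorname{Tot}F$ be the total complex of $\bigoplus_{T_0<\dots<T_p}F(T_0)$. Objectwise quasi-isomorphisms induce quasi-isomorphisms on $\operatorname{Tot}$.

The action above shows that restriction
$$C^*(G;M)\longrightarrow\operatorname{Tot}\big(T\mapsto C^*(G_T;M)\big)\tag{1}$$
is a quasi-isomorphism for $G=G(N,N)$ and every module $M$. For $P\Sigma_n$, the map (1) is a retract of such a map, so it too is a quasi-isomorphism.

Take $M=\mathbb C_\rho$. If $T\in L_\rho$, then $C^*(G_T;M)$ is acyclic. Otherwise, the alternating multiadditive cochains form a quasi-isomorphic subcomplex $\Lambda^*\operatorname{Hom}(G_T,\mathbb C)$ with zero differential. These subcomplexes, together with $0$ for $T\in L_\rho$, form a subfunctor. This proves the second formula.

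With trivial coefficients, the same argument gives
$$A^m\cong\bigoplus_qH^{m-q}(\mathcal K^{\bullet,q})\otimes\Bbbk.$$
The endomorphism $\alpha_{pj}\mapsto\alpha_{pj}^2$ of $G$ preserves every $G_T$, so it respects this isomorphism. It acts by $2^q$ on the $q$-th summand. It acts by $2^m$ on $A^m$, since $A$ is generated in degree one. Hence only $q=m$ contributes. In other words, $\mathcal K^{\bullet,q}\otimes\Bbbk$ is a resolution of $A^q$. In particular,
$$A\longrightarrow\prod_TH^*(G_T;\Bbbk)\quad\text{is injective.}\tag{2}$$

It follows that $(A,a)$ is quasi-isomorphic to $\operatorname{Tot}\big(T\mapsto(H^*(G_T;\Bbbk),a)\big)$. The complex attached to $T$ is acyclic if $T\in L_a$ and has zero differential otherwise. Passing to a subfunctor as before proves the first formula. ∎

**Proof of Theorem B.** The number $h^m(a)$ depends only on which sums $a_j(B)$ vanish.

The additive characters with a given vanishing pattern, if there are any, form a Zariski-dense subset of the subspace defined by the vanishing sums. The same patterns occur over every field of characteristic zero. Since jump loci are closed, part (1) follows.

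The multiplicative characters with a given pattern form an open subset of an algebraic subgroup. Its closure is a union of components of that subgroup. Also, $a$ and $\exp a$ have the same pattern when $a$ is small. This proves part (2).

For part (3), let $b_j$, for $j\in J$, be the class whose only nonzero column is the $j$-th, equal to $\mathbf 1_K-\mathbf 1_{J\setminus\{j\}}$. We claim that
$$\prod_{j\in J}b_j=0.$$
(Vanishing products are a source of resonance for arrangements as well; see [CDFV].)

Otherwise, by the injectivity in (2), all the $b_j$ are nonzero on some $G_T$. Give the labels the weights $\mathbf 1_K-\mathbf 1_J$. At each $j\in J$ the branch weights sum to zero and are not all zero. Among all branches of negative weight at vertices of $J$, choose one minimal under inclusion, say $B$ at $j$. Root $T$ at $j$.

For $i\in J\cap B$, the branches at $i$ not containing $j$ have nonnegative weight by minimality. One of them must have positive weight. So $i$ and its descendants together have nonnegative weight. But $B$ is a disjoint union of such sets and of labels outside $J$. This contradiction proves the claim.

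Now let $a=\sum x_jb_j$ with $x_{j_0}\ne0$. Then $\omega=\prod_{j\ne j_0}b_j$ is a cocycle in $(A,a)$. The elements $\alpha_{kj}$, for $k\in K$ and $j\in J$, define a homomorphism $(F_J)^K\to G$, where $F_J$ is free on $J$. The complex attached to the pullback of $a$ is the $m$-th tensor power of $\Bbbk\xrightarrow{x}\Bbbk^J$. Its top cohomology is $(\Bbbk^J/\Bbbk x)^{\otimes m}$. There $\omega$ becomes the antisymmetrized tensor product of a basis of $\Bbbk^J/\Bbbk x$, which is nonzero. So $a\in R^m$, and closedness covers $a=0$. ∎

## 4. Nonvanishing in degree two

**Proposition 4.1.** *The sets listed in Theorem A(1) and A(2) lie in $R^2$ and $V^2$ respectively.*

*Proof.* By Theorem B(2), it suffices to treat $\mathcal R(\Bbbk)$ and the translated tori.

*The subspaces $W_S$.* For $|S|=4$, the group $G(S)$ is $P\Sigma O_4$ or $P\Sigma_3$. Its Poincaré polynomial is $(1+4z)^2$ or $(1+3z)^2$ [JMM]. The Euler characteristic is $9$ or $4$, so every character of $G(S)$ is resonant in degree two. By Lemma 2.1 its complex is a direct summand of $(A,a)$.

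*The subspaces $W_t+W_{t'}$.* Every character of a nonabelian free group is resonant in degree one. Apply the Künneth formula and Lemma 2.1.

*The subspaces $E_{J,K}$.* If $J\subseteq C$, use Theorem B(3). Otherwise $K=\{k,l\}\subseteq C$. Write $J=\{o,p,q\}$, and let $[u,v]_j$ be the class whose only nonzero column is the $j$-th, equal to $\mathbf 1_u-\mathbf 1_v$. The class
$$\omega=[p,o]_k[q,o]_l-[q,o]_k[p,o]_l$$
is alternating in $o,p,q$. If $o\in C$, then
$$b_o=[k,p]_o+[l,q]_o=[k,q]_o+[l,p]_o.$$
Two classes in the same $W_t$, with $|t|=3$, have product zero, because they come from a free group. Hence $b_o\omega=0$. By symmetry, $a\omega=0$ for all $a\in E_{J,K}$. On $\langle\alpha_{pk},\alpha_{ql}\rangle\cong\mathbb Z^2$ the class $a$ vanishes and $\omega$ does not. So $\omega\notin aA^1$.

*The translated tori.* Let $\rho\in\varepsilon_{J,K}E_{J,K}$ with $K=\{k,l\}\subseteq C$. By Lemma 2.1 and closedness, we may assume that $N=J\cup K$ and that $\rho$ is nontrivial on every generator. The term $q=0$ of Proposition 3.1 gives
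$$h^2(\rho)\ge\dim H^2(|P|,|L_\rho|;\mathbb Q)=\dim H^1(|L_\rho|;\mathbb Q).$$

Cover $L_\rho$ by the upper sets $L_j$, for $j\in C$, of hypertrees having a branch $B$ at $j$ with $\rho(\alpha_{B,j})\ne1$. Each $L_j$ is connected: after folding completely at all vertices other than $j$, a member of $L_j$ lies below the star centred at $j$. So $H^1$ of the nerve of this cover injects into $H^1(|L_\rho|)$. Any two of the $L_j$ meet.

A member of $L_j\cap L_k\cap L_l$, with $j\in J$, would be a path on five labels with interior vertices $j,k,l$. Both branches at its middle vertex have two elements. If the middle vertex is $k$ or $l$, their values are $(-1)^2=1$. If it is $j$, their values are $x_jx_j^{-1}=1$. Hence the intersection is empty.

The edge $kl$ therefore lies in no triangle of the nerve, whose 1-skeleton is a complete graph on at least four vertices. So the nerve has nonzero $H^1$. ∎

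## 5. Reduction to a splitting theorem

In Sections 5–7 we take $G=G(N,N)$ unless stated otherwise. Fix $a\colon G\to\Gamma$. Call $g\in G$ *living* if $a(g)\ne0$, and use the same word for preimages of $g$ in groups mapping to $G$.

Call a homomorphism $\pi\colon H\to G$ *admissible* if, for every living $h\in H$, it maps the centralizer of $h$ isomorphically onto the centralizer of $\pi(h)$.

If $a=\rho$ takes values in $\mathbb C^*$, every extension of $G$ by the module $\mathbb C_\rho$ is admissible. Indeed, a living $h$ acts on the fibre over an element commuting with $\pi(h)$ by an affine map with linear part $\rho(\pi h)\ne1$. Such a map has exactly one fixed point.

**Theorem 5.1.**

1. *If $\Gamma=\mathbb R$ and $a\notin\mathcal R(\mathbb R)$, there is a living $g\in G$ such that every admissible homomorphism whose image contains $g$ has a section.*
2. *If $\rho$ is outside the set in Theorem A(2), every extension of $G$ by $\mathbb C_\rho$ splits.*

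We first deduce Theorem A. Let $H$ be finitely presented, with Cayley complex $Y$, and let $\chi$ be a nonzero real character. Let $Y_c$ be the full subcomplex on the vertices with $\chi\ge c$. Then $\chi\in\Sigma^2(H)$ means that $Y_0$ is connected and that $\pi_1Y_0\to\pi_1Y_{-c}$ is trivial for some $c\ge0$.

The following facts are due to Meinert. The second was applied to McCool groups in [EZ].

**Lemma 5.2.** *Let $\chi\in\Sigma^2(H)$ and $\chi(h)\ne0$.*

1. *Every extension of $\chi$ to $\langle H,y\mid[y,h]=1\rangle$ lies in $\Sigma^2$.*
2. *If $z$ commutes with $h$ and $\chi(z)=0$, the induced character of $H/\langle\!\langle z\rangle\!\rangle$ lies in $\Sigma^2$.*
3. *If $\chi=\psi\pi$ for a split epimorphism $\pi\colon H\to Q$, then $\psi\in\Sigma^2(Q)$.*

*Proof.* (1) The group is $H*_{\langle h\rangle}\mathbb Z^2$. The restrictions to the vertex groups lie in $\Sigma^2$, and the restriction to the edge group lies in $\Sigma^1$. By [MMV, Theorem 3.2], applied to the Bass–Serre tree, this suffices.

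(2) Assume $\chi(h)>0$, and present the quotient by adding a word for $z$ as a relator. An edge loop at $1$ of nonnegative height in the quotient lifts to a path in $Y_0$ ending at some product $\prod u_iz^{\pm1}u_i^{-1}$. Replace $u_i$ by $u_ih^M$ with $M$ large, which does not change the product. Then the word $z^{\pm1}$, read from $u_i$, stays in $Y_0$. Choose words $w_i$ for $u_i$ whose paths stay in $Y_0$.

The word $\prod w_iz^{\pm1}w_i^{-1}$ traces a second path in $Y_0$ with the same endpoints. Its projection is null-homotopic at nonnegative height. The two paths are homotopic in $Y_{-c}$, which proves (2).

(3) See [Me]. One transports a loop by the section, fills it, and projects back. Heights change by a bounded amount. ∎

**Proof of Theorem A, assuming Theorem 5.1.** Vanishing of $H^2$ and membership in $\Sigma^2$ both pass from $G(N,N)$ to its retract $P\Sigma_n$. So part (2) follows from Proposition 4.1 and Theorem 5.1(2). The translated tori miss $1$, so Theorem B gives part (1).

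Papadima and Suciu [PS2] prove that a real class $a$ with $\exp(\mathbb Ca)\subseteq V^m(G)$ is not in $\Sigma^m(G;\mathbb Z)$. It remains to show that $a\notin\mathcal R(\mathbb R)$ implies $a\in\Sigma^2(G)$ for $G=G(N,N)$.

Take $g$ from Theorem 5.1(1). Starting with $H_0=\langle g\rangle\cong\mathbb Z$, build finitely presented groups $H_0\to H_1\to\cdots$ with compatible maps $\pi_i\colon H_i\to G$, using two moves.

* Given a living $h$ and an element of $G$ commuting with $\pi_i(h)$, adjoin a preimage of that element commuting with $h$.
* Given a living $h$ and $z\in\ker\pi_i$ commuting with $h$, kill $z$.

By Lemma 5.2, $a\pi_i\in\Sigma^2(H_i)$ for all $i$. Each stage offers countably many moves. By a diagonal enumeration, we can carry out each of them, on the images of the elements involved, at some later stage. The direct limit $H\to G$ is then admissible, and so it has a section. Since $G$ is finitely presented, the section factors through some $H_i$. Lemma 5.2(3) now gives $a\in\Sigma^2(G)$. ∎

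### Lifting columns

For the proof of Theorem 5.1, fix an admissible $\pi\colon H\to G$. We repeatedly use the following consequence of the definition.

> **(★)** If $x,y\in H$ commute with a common living element, and $\pi(x),\pi(y)$ commute, then $x,y$ commute.

A *lift of column $j$* is a homomorphism $G_j\to H$, $s\mapsto\hat s$, with $\pi(\hat s)=s$. Any preimage of a living element of $G_j$ extends uniquely to such a lift.

Given a lift of column $j$, suppose that $y\in G$ commutes with a living $s\in G_j$. Let $\sigma_j(y)$ be the unique preimage of $y$ commuting with $\hat s$. By (★), it commutes with the lift of every element of $G_j$ that commutes with $y$. So it does not depend on $s$. The map $\sigma_j$ is a homomorphism on the centralizer of each living $s\in G_j$.

For distinct $p,k,q,l$, write $(pk|ql)$ for the relation $[\hat\alpha_{pk},\hat\alpha_{ql}]=1$. To construct a section, we must lift all columns so that all these relations hold.

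A nonzero column has at least two nonzero entries. So the next two sections cover all cases.

## 6. Some column has at least three nonzero entries

Choose such a column $o$, called the *root*. Put $X=X_o$ and $S=X\cup\{o\}$, and take $g$ to be a living generator in column $o$. We assume that $\pi$ has no section and show that $a$ is in the relevant list.

### Step 1: initial lifts

Lift column $o$. For distinct $p,k\ne o$, put $\hat\alpha_{pk}=\sigma_o(\alpha_{pk})$. This is defined because $X\not\subseteq\{p,k\}$. In particular $\pi$ is onto, so we may later change the root.

All relations $(po|ql)$ hold. We also have the following three facts.

**(A1)** *If $p,q,k\ne o$ are distinct and $X\ne\{p,q,k\}$, then*
$$[\hat\alpha_{pk},\hat\alpha_{qk}]=[\hat\alpha_{pk}\hat\alpha_{qk},\hat\alpha_{pq}]=1.$$
Apply (★) with $\hat\alpha_{uo}$, where $u\in X\setminus\{p,q,k\}$.

Defining $\hat\alpha_{ok}$ by the product relation, we thus obtain a lift of column $k$, except possibly when $|X|=3$ and $k\in X$.

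**(A2)** *If $o\notin\{p,k,q,l\}$ and $(pk|ql)$ fails, then $X=\{p,k,q,l\}$ and $a_o(\{p,k\})=a_o(\{q,l\})=0$.*

Indeed, both generators commute with $\alpha_{\{p,k\},o}$, with $\alpha_{\{q,l\},o}$, and with every $\alpha_{uo}$ for $u\notin\{p,k,q,l\}$. By (★) none of these is living, and $|X|\ge3$.

**(A3)** *If column $k$ is lifted and $X\ne\{q,l,k\}$, then $(ok|ql)$ fails if and only if $(pk|ql)$ fails for some $p\ne o$.*

To see this, write
$$\hat\alpha_{ok}^{-1}=\hat\alpha_{qk}\hat\alpha_{lk}\prod_{p\ne o,k,q,l}\hat\alpha_{pk}.$$
Use (A1), and note that at most one $p$ gives a failure, by (A2).

If $|X|\ge5$, these facts give a section. Hence $|X|\le4$.

### Step 2: $a\in W_S$

Suppose not. We first lift column $k$ in the exceptional case $X=\{p,q,k\}$.

There is a living $\alpha_{uj}$ with an index $r\in\{u,j\}$ outside $S$. We may assume $u\ne k$: if $u=k$, then $j\notin S$, and we take another element of $X_j$. Let $v\in\{p,q\}$. By (A1)–(A3), $\hat\alpha_{uj}$ commutes with $\hat\alpha_{vk}$ if $v\notin\{u,j\}$, and with $\hat\alpha_{vk}\hat\alpha_{rk}$ otherwise. Also $\hat\alpha_{rk}$ commutes with $\hat\alpha_{pk}$ and $\hat\alpha_{qk}$. So (★) gives $[\hat\alpha_{pk},\hat\alpha_{qk}]=1$.

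All columns are now lifted, and every relation with an index outside $S$ holds. Some relation $(pk|ql)$ fails. Fix $r\notin S$.

The element $\hat\alpha_{rj}$ commutes with $\hat\alpha_{pk}$ if $j\ne p$, and with $\hat\alpha_{\{p,r\},k}$ if $j=p$. The same holds with $q,l$ in place of $p,k$. Multiplying $\hat\alpha_{pk}$ by $\hat\alpha_{rk}$, or $\hat\alpha_{ql}$ by $\hat\alpha_{rl}$, does not repair the failed relation. So (★) gives $a_j(r)=0$ for all $j$.

The same argument with $\hat\alpha_{jr}$ gives $a_r(j)=0$ for $j\ne k,l$. Finally, $\hat\alpha_{\{p,k\},r}$ commutes with both $\hat\alpha_{pk}$ and $\hat\alpha_{ql}$. Hence $a_r(k)=0$, and so $a_r=0$. This shows $a\in W_S$, a contradiction.

If $|X|=3$, we are done. From now on $|X|=4$ and $a\in W_S$.

### Step 3: five indices

Below, $p,q,k,l$ denotes any ordering of $X$. By (A3), the relations $(pk|ql)$, $(ok|ql)$ and $(pk|ol)$ are equivalent. Let $f(kl)\in\{0,1,2\}$ be the number of failures among $(pk|ql)$ and $(qk|pl)$. The function $f$ is not identically zero. Three rules follow from (A1) and (★).

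**(T1)** *If $(pk|ql)$ fails, then $a_k(\{q,l\})=0$. If moreover $f(kl)=1$, then $a_k(q)=0$.*

The element $\hat\alpha_{\{q,l\},k}$ commutes with $\hat\alpha_{pk}$ and $\hat\alpha_{ql}$. When $f(kl)=1$, the element $\hat\alpha_{qk}$ commutes with $\hat\alpha_{pk}$ and $\hat\alpha_{ol}$.

**(T2)** *If $(pk|ql)$ fails and $f(pk)=0$, then $a_p(\{q,l\})=0$.*

The element $\hat\alpha_{\{q,l\},p}$ commutes with $\hat\alpha_{ok}$ and $\hat\alpha_{ql}$.

**(T3)** *If $a_p(q)\ne0$ and $f(pk)=0$, then $\hat\alpha_{ok}$ commutes with $\hat\alpha_{\{p,q\},l}$. In particular $f(kl)\ne1$.*

Both elements commute with $\hat\alpha_{qp}$.

Applying (A2), (T1) and (T2) to two failed relations gives:

**(T4)** *If $f(kl)=2$, the columns $a_o,a_k,a_l$ form an element of $E_{\{o,k,l\},\{p,q\}}$. If also $f(pk)=f(pl)=0$, the columns $a_o,a_p$ form an element of $E_{\{o,p,q\},\{k,l\}}$.*

Among the pairs $\{k,l\}$ with $f(kl)>0$, call those containing the largest number of nonzero columns *maximal*.

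**Case 1: some maximal pair has $f(kl)=1$.** Say $(pk|ql)$ fails. By (T1), $X_k\subseteq\{o,p\}$ and $X_l\subseteq\{o,q\}$. Suppose $a_p\ne0$. We claim that $f(pk)=0$.

* If $a_k\ne0$, then $a_k(\{p,l\})$ and $a_k(\{p,q\})$ are nonzero, and (T1) gives the claim.
* If $a_k=a_l=0$, the claim follows from maximality.
* If $a_k=0\ne a_l$, maximality gives $f(pl)=0$. Then (T3), with $k$ and $l$ exchanged, gives $a_p(q)=0$. So $f(pk)\ne2$ by (T4). Since $a_l(q)\ne0$ and $f(lp)=0$, (T3) also gives $f(pk)\ne1$.

Now (T2) and (T3) give $X_p\subseteq\{o,k\}$. Symmetrically, $X_q\subseteq\{o,l\}$. Together with (A2), this shows that $a\in W_{\{o,p,k\}}+W_{\{o,q,l\}}$.

**Case 2: every maximal pair has $f=2$.** By Case 1 we may assume this for every choice of root.

Let $\{k,l\}$ be maximal. If $a_p\ne0$, then $f(pk),f(pl)\in\{0,2\}$ by maximality. So (T4) shows that, for each nonzero column $j\ne o$, the columns $a_o,a_j$ form an element of some $E_{J,K}$ with $o,j\in J$ and $J\cup K=S$. In particular $X_j=S\setminus\{j\}$, so $j$ can serve as the root. The same conclusion therefore holds for any two nonzero columns.

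If only one column is nonzero, we are done by (T4). Assume there are at least two.

*Suppose $\Gamma=\mathbb R$.* Each nonzero column has two level sets on its support, both of size two. For nonzero columns $i,j$, the level set of $a_i$ avoiding $j$ is the corresponding set $K$, and it is also a level set of $a_j$.

Fix such $i,j$, and write $J=\{i,j,w\}$. If $a_k\ne0$ for some $k\in K$, then both $\{j,w\}$ and $\{i,w\}$ are level sets of $a_k$, which is impossible. If $a_w\ne0$, then $K$ is a level set of $a_w$. Hence $a\in E_{J,K}$.

*Suppose $a=\rho$ and $H$ is an extension by $\mathbb C_\rho$.* If every nontrivial column is constantly $-1$ on its support, then $\rho\in\varepsilon_{J,K}E_{J,K}$, where $K$ consists of any two such columns. Otherwise choose the root so that $a_o$ is nonconstant on $X$.

Let $\{k,l\}$ be maximal. By (T4), the level sets of $a_o$ are $\{k,l\}$ and $\{p,q\}$, and no other pair can have $f=2$. So $f(pk)=f(pl)=0$ if column $p$ is nontrivial, and likewise for $q$. By (T4), the columns $a_o,a_p,a_q$ form an element of $E_{\{o,p,q\},\{k,l\}}$.

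We are done if columns $k,l$ are both trivial. By (T4), we are also done if columns $p,q$ are both trivial. So assume that columns $k$ and $p$ are nontrivial.

Run Step 1 with root $k$, starting from the present lift of column $k$. This gives a second lift $\tau$ of column $l$, which satisfies all relations with column $k$. Under either lift, the atoms
$$\alpha_{\{p,k\},l},\qquad\alpha_{\{q,k\},l},\qquad\alpha_{\{p,q\},l}$$
commute respectively with the living elements $\hat\alpha_{pk}$, $\hat\alpha_{qk}$, $\hat\alpha_{ok}$. For the original lift, this is (A1) and (T3). Hence the two lifts agree on these three atoms, and therefore on $\alpha_{pl}^2$.

They disagree on $\alpha_{pl}$, because $(qk|pl)$ fails. Write $\tau(\alpha_{pl})=z\hat\alpha_{pl}$ with $0\ne z\in\mathbb C_\rho$. Squaring gives
$$(1+\rho(\alpha_{pl}))z=0.$$
By (T4), column $l$ is therefore constantly $-1$ on $S\setminus\{l\}$. Exchanging $k$ and $l$ gives the same for column $k$. Thus $\rho\in\varepsilon_{J,K}E_{J,K}$ with $K=\{k,l\}$.

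This proves Theorem 5.1 when some column has at least three nonzero entries.

## 7. Every nonzero column has two nonzero entries

Assume $a\notin\mathcal R(\Gamma)$. We construct a section.

For a nonzero column $j$, put $t_j=X_j\cup\{j\}$, so that $a\in\sum W_{t_j}$. Since $a\notin\mathcal R(\Gamma)$, at least three distinct triples occur, and the union of all the triples has at least five elements. We can therefore choose three nonzero columns, relabelled $I=\{1,2,3\}$, such that
$$t_1,t_2,t_3\text{ are distinct},\qquad |t_1\cup t_2\cup t_3|\ge5.\tag{3}$$
In this section, living atoms are always taken from these three columns. The element $g$ is a living generator in column $3$, with the labelling fixed in Step 1.

### Step 1: lifting the columns in $I$

*We lift these columns so that compatible living atoms have commuting lifts.*

Let $\alpha_{B,i}$ and $\alpha_{B',j}$ be living, with $B,B'$ disjoint subsets of $N\setminus\{i,j\}$. Choose $p\in B\cap X_i$ and $q\in B'\cap X_j$. By (★), their lifts commute if and only if $(pi|qj)$ holds.

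For given $i\ne j$ in $I$, there are distinct $p\in X_i\setminus\{j\}$ and $q\in X_j\setminus\{i\}$, because $t_i\ne t_j$. By (★), two of the resulting relations $(pi|qj)$ are equivalent if they share a generator. So they are all equivalent unless $X_i=X_j$.

Suppose first that $X_1=X_2=X_3=\{p,q\}$. Write $i\to j$ for the relation $(pi|qj)$. For any ordering $i,j,k$ of $I$, the atoms $\alpha_{pi}$, $\alpha_{\{p,i\},j}$, $\alpha_{qk}$ are living and pairwise compatible. So any two of $i\to j$, $j\to k$, $i\to k$ imply the third. Lift column $3$, and then lift columns $1,2$ so that $1\to3$ and $2\to3$ hold. These imply $1\to2$ and $2\to1$, and then $3\to2$ and $3\to1$.

Now suppose that the supports are not all equal. By (3), some index lies in only one triple. We can label the columns so that $X_3\ne X_1,X_2$ and some $r\in t_3$ lies outside $t_1\cup t_2$. (If two supports coincide, call them $X_1$ and $X_2$.) Lift column $3$, and lift columns $1,2$ so that their relations with column $3$ between living generators hold.

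Consider a relation $(p1|q2)$ between living generators. Take a path through $N\setminus\{r\}$ that starts $p,1$ and ends $2,q$. If $r\ne3$, attach $r$ to $3$ as a leaf. If $r=3$, insert it into the path between the two elements of $X_3$.

The resulting tree has a living branch atom at $3$. The branch at $1$ containing $p$ and the branch at $2$ containing $q$ also give living atoms. The lift of the first atom commutes with the lifts of the other two. By (★), $(p1|q2)$ holds.

### Step 2: lifting the other columns

*We lift all columns so that $(pj|qk)$ holds whenever $j\in I$ and $p\in X_j$.*

Call $\{p,j\}$ an *edge* if $j\in I$ and $p\in X_j$. Fix $k\in N$, and consider only edges avoiding $k$. For such an edge $e=\{p,j\}$, put
$$G_k[e]=\langle\alpha_{uk}:u\notin e\cup\{k\}\rangle.$$
This is the kernel of $[p,j]_k$ on $G_k$. It centralizes $\alpha_{pj}$, so $\sigma_j$ is a homomorphism on it. We need a lift of column $k$ extending all these homomorphisms.

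**Claim.** *For distinct edges $e=\{p,i\}$ and $e'=\{q,j\}$, the maps $\sigma_i$ and $\sigma_j$ agree on $G_k[e]\cap G_k[e']$.*

Assume $i\ne j$. By Step 1 and (★), the maps agree on any element that commutes with two compatible living atoms in columns $i,j$. This settles the case of disjoint edges.

Otherwise $|e\cup e'|=3$, and the intersection is generated by the $\alpha_{uk}$ with $u\notin e\cup e'$. For such a $u$, identify $u$ and $k$ to a single index $*$. The images of $t_i,t_j$ are still triples. They are still distinct, since otherwise both would equal $e\cup e'$, forcing $t_i=t_j$. As in Step 1, we can therefore choose distinct elements of the images of $X_i\setminus\{j\}$ and $X_j\setminus\{i\}$. Reading $*$ as $\{u,k\}$, we get compatible living atoms that commute with $\alpha_{uk}$. This proves the claim.

We use two observations.

* Any graph on $N\setminus\{k\}$ connecting each of the sets $t_j\setminus\{k\}$, $j\in I$, contains a forest with three edges. Otherwise these sets would lie in one three-element set, or each would equal one of two disjoint pairs. Both alternatives contradict (3).
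* If edges $e_1,e_2,e_3$ form a forest, then $G_k$ has a basis such that $G_k[e_\nu]$ is generated by all basis elements except the $\nu$-th. Extend the forest to a spanning tree and take the basis dual to its functionals $[u,v]_k$.

Suppose $k\notin I$. The edges avoiding $k$ connect each $t_j\setminus\{k\}$, so three of them form a forest $e_1,e_2,e_3$. Any two elements of the basis above lie in a common $G_k[e_\nu]$. By the claim, the three homomorphisms glue to a lift of column $k$.

Any edge $e=\{p,j\}$ forms a three-edge forest with two of the $e_\nu$. The two corresponding subgroups $G_k[e]\cap G_k[e_\nu]$ generate $G_k[e]$. By the claim, the lift agrees with $\sigma_j$ on $G_k[e]$.

Suppose $k\in I$, so that column $k$ is already lifted. If $e\ne X_k$, then $G_k[e]$ contains a living generator, and agreement follows from Step 1 and (★). If $e=X_k$ is an edge, the edges avoiding $k$ again connect every $t_j\setminus\{k\}$. So $e$ extends to a three-edge forest, and the preceding paragraph applies.

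This completes Step 2. By (★), the lift of any living atom now commutes with the lift of any atom compatible with it.

### Step 3: all relations hold

Fix $k\ne l$, and call $(p,q)$ *bad* if $(pk|ql)$ fails. Each rule below has a mirror image, obtained by exchanging the two coordinates and exchanging $k$ with $l$.

**(B1)** *If $(p,q)$ is bad, then every $j\in I\setminus\{p,q\}$ has $X_j=\{p,k\}$ or $X_j=\{q,l\}$.*

Partition $N\setminus\{j\}$ into those of the pairs $\{p,k\},\{q,l\}$ that avoid $j$, together with singletons. If the atom of a block were living, its lift would commute with both $\hat\alpha_{pk}$ and $\hat\alpha_{ql}$, contradicting (★). So $X_j$ lies in one block.

**(B2)** *If $(p,q)$ is bad and $\{p,r\}$ is an edge with $r\notin\{q,k,l\}$, then $(r,q)$ is bad.*

The living generator of this edge is compatible with $\alpha_{\{p,r\},k}$ and with $\alpha_{ql}$. So $\hat\alpha_{pk}\hat\alpha_{rk}$ commutes with $\hat\alpha_{ql}$.

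Applying (B1) twice gives:

**(B3)** *If $(p,q)$ and $(r,q)$ are bad with $p\ne r$, then every $j\in I$ satisfies $t_j=\{p,r,k\}$, or $j=q$, or $X_j=\{q,l\}$.*

Suppose $(p,q)$ is bad. By (3), some triple contains an index $r\notin\{p,q,k,l\}$. By (B1), $\{p,r\}$ or $\{q,r\}$ is an edge. By symmetry assume the former. Then $(r,q)$ is bad by (B2).

Some $t_j$ differs from both $\{p,r,k\}$ and $\{q,k,l\}$. Applying (B3) to it yields an edge $\{q,u\}$ with $u\ne k,l$. Exchanging $p$ and $r$ if necessary, assume $u\ne p$. Then $(p,u)$ is bad by the mirror image of (B2).

Now choose $j\in I$ with $t_j$ different from both $\{p,r,k\}$ and $\{q,u,l\}$. By (B3) and its mirror image, either $j=q$ and $X_q=\{p,k\}$, or $j=p$ and $X_p=\{q,l\}$. The two cases are symmetric, so assume the first.

Then $\{p,q\}$ is an edge. Since $(r,q)$ is bad, so is $(r,p)$. The mirror image of (B3), applied to these two pairs and to column $q$, requires
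$$t_q=\{q,p,l\},\quad\text{or}\quad q=r,\quad\text{or}\quad X_q=\{r,k\}.$$
All three are false. Hence no pair is bad, and the lifts define a section.

This completes the proof of Theorem 5.1, and with it the proof of Theorem A. ∎
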